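\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=red, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ot}{\mathbin{\bar\otimes}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Intermediate Factor Theorem]{A short proof of the non-commutative Intermediate Factor Theorem for product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(B,\nu_B)$ be the Poisson boundary of a product measure on $G=G_1\times G_2$, and let $G$ act on a tracial von Neumann algebra $\cN$, preserving the trace, with both factors acting ergodically. Amrutam, Jiang and Zhou proved that every $G$-invariant von Neumann algebra $\cM$ with
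\[
\cN\subset\cM\subset\cN\ot L^\infty(B,\nu_B)
\]
equals $\cN\ot L^\infty(C,\nu_C)$ for some boundary $(C,\nu_C)$. We prove this in about a page. The proof rests on a product formula for the conditional expectation onto $\cM$, which follows from Pythagoras' theorem and the injectivity of the Poisson transform. The commutative theorem of Bader and Shalom is not assumed, and comes out as a special case. The same argument treats any finite number of factors and needs ergodicity only on the center of $\cN$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Margulis' factor theorem \cite{Mar91} identifies the measurable quotients of the boundary action of a higher rank lattice. Its relative versions, due to Stuck--Zimmer and Nevo--Zimmer \cite{SZ94,NZ02}, concern the quotients of $X\times G/P$ that lie over an irreducible measure-preserving $G$-space $X$. They say that each such quotient is the product of $X$ with a quotient of $G/P$.

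Bader and Shalom \cite[Theorem~1.9]{BS06} proved an \textit{Intermediate Factor Theorem} of this kind for a product of two arbitrary locally compact second countable (lcsc) groups, with the Poisson boundary in the role of $G/P$. Amrutam, Jiang and Zhou then replaced $L^\infty(X)$ by any tracial von Neumann algebra. The purpose of this paper is to give a short and elementary proof of their result.

\begin{thm}[{\cite[Theorem~1.1]{AJZ25}}]\label{thm:main}
For $i=1,2$, let $\mu_i$ be an admissible probability measure on a lcsc group $G_i$. Write $(B,\nu_B)$ for the Poisson boundary of $(G,\mu)=(G_1\times G_2,\mu_1\times\mu_2)$. Let $G$ act on a tracial von Neumann algebra $(\cN,\tau_\cN)$, preserving the trace, with $\cN^{G_1}=\cN^{G_2}=\C$. If $\cM$ is a $G$-invariant von Neumann algebra and
\[
\cN\subset\cM\subset\cN\ot L^\infty(B,\nu_B),
\]
then there is a $(G,\mu)$-boundary $(C,\nu_C)$ such that $\cM=\cN\ot L^\infty(C,\nu_C)$.
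\end{thm}

The proof also shows that $C=C_1\times C_2$, where $C_i$ is a $(G_i,\mu_i)$-boundary. The predual of $\cN$, which is separable in \cite{AJZ25}, may be arbitrary.

The key ingredient is a statement about a single group. The trace-preserving conditional expectation $\E_\cQ$ onto an invariant subalgebra $\cQ$ need not be equivariant when the trace is only stationary. Nevertheless, it behaves well on invariant elements.

\begin{thm}\label{thm:key}
Let $m$ be an admissible probability measure on a lcsc group $H$, with Poisson boundary $(Y,\eta)$, and let $H$ act on a tracial von Neumann algebra $(\cR,\rho)$, preserving the trace. Give $\cA=\cR\ot L^\infty(Y,\eta)$ the diagonal action and the trace $\tau=\rho\otimes\eta$. Let $\cQ\subset\cA$ be an $H$-invariant von Neumann subalgebra and let $y\in\cA^H$. Then:
\begin{enumerate}
\item[(i)] $\E_\cQ(y)\in\cA^H$;
\item[(ii)] $\E_\cQ(fy)=\E_\cQ(f)\,\E_\cQ(y)$ for every $f\in L^\infty(Y,\eta)$;
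\item[(iii)] $y\in\cR^H$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} follows by applying this once to $G_1$ and once to $G_2$.

The proof in \cite{AJZ25} follows the plan of \cite{BS06} and has two stages. The first builds the Radon--Nikodym factor of $\cM$, obtains an equivariant expectation onto it from the modular theory of a crossed product, and places it inside $L^\infty(B,\nu_B)$ by metric ergodicity. The second recovers $\cM$ from this factor, using a boundary map into the state space of a subalgebra of $\cN\ot C(B)^{**}$ and a multiplicative domain argument. Two other approaches are related. In the commutative case, Creutz \cite[Section~6]{Cre17} gave a proof through relatively contractive maps. For semisimple algebraic groups, Amrutam, Jiang and Zhou \cite{AJZ26} reduce the analogue of Theorem~\ref{thm:main} to the commutative theorem, by central decomposition and the Ge--Kadison theorem \cite{GK96}. We use none of these tools. From boundary theory we need only the definition of the Poisson boundary and the standard identification $B=B_1\times B_2$, which the proof in \cite{AJZ25} uses as well.

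Several of the ideas have precedents. Working with the $G_1$-invariants and the $G_2$-invariants separately is the idea of Bader and Shalom; see their invariants product functor \cite[Proposition~1.10]{BS06}. Part~(i) of Theorem~\ref{thm:key} is a form of the usual convexity argument for stationary states, and is close to \cite[Proposition~2.6]{BS06} and \cite[Proposition~2.7]{BBHP22}. Part~(iii) is known: in \cite[Lemma~2.4]{AJZ25} it is deduced from the metric ergodicity of the Poisson boundary \cite{BF14}. The shortcut is part~(ii). It lets us compute the expectation onto $\cM$ directly, and its proof gives (iii) along the way.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} lists the standard facts that we use and proves Theorem~\ref{thm:key}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Section~\ref{sec:more}, which is not needed for the main result, records what the argument gives for more factors and without ergodicity.

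\section{Preliminaries}\label{sec:prelim}

\subsection*{Conventions}
Traces are faithful normal tracial states, subalgebras are unital, and the factors of a tensor product are regarded as subalgebras of it. Actions on von Neumann algebras are continuous and are written $x\mapsto hx$. We write $\cA^H$ for the fixed-point algebra and put $\|x\|_2=\tau(x^*x)^{1/2}$.

For a von Neumann subalgebra $\cQ$ of a tracial von Neumann algebra $(\cA,\tau)$, we denote by $\E_\cQ$ the $\tau$-preserving conditional expectation onto $\cQ$ \cite[Proposition~V.2.36]{Tak79}. It is normal and $\cQ$-bimodular, and it is the orthogonal projection onto $\cQ$ for $\|\cdot\|_2$. In particular, $\E_\cQ(x)=0$ if and only if $\tau(xq)=0$ for all $q\in\cQ$.

Let $\cN_0$ be a von Neumann subalgebra of a tracial von Neumann algebra $\cN$, and let $x\in\cN\ot L^\infty(Y)$. If the slices $(\id\otimes\omega)(x)$, $\omega\in L^1(Y)$, all lie in $\cN_0$, then $x\in\cN_0\ot L^\infty(Y)$. Indeed, $x$ and $(\E_{\cN_0}\otimes\id)(x)$ have the same slices, so they are equal.

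\subsection{Poisson boundaries}
A probability measure $m$ on a lcsc group $H$ is \textbf{admissible} if it is absolutely continuous with respect to Haar measure and its support generates $H$ as a semigroup. The \textbf{Poisson boundary} of $(H,m)$ is the nonsingular $H$-space $(Y,\eta)$ whose \textbf{Poisson transform}
\[
f\longmapsto\Big(h\mapsto\eta(h^{-1}f)=\int_Y f(hb)\dd\eta(b)\Big)
\]
is an isometric isomorphism from $L^\infty(Y,\eta)$ onto the space of bounded $m$-harmonic functions on $H$ \cite{Fur63,BS06}. We use two parts of this definition, namely harmonicity at the identity and injectivity. For $f\in L^\infty(Y,\eta)$ they read:
\begin{enumerate}
\item[(P1)] $\int_H\eta(h^{-1}f)\dd m(h)=\eta(f)$;
\item[(P2)] if $\eta(h^{-1}f)=0$ for all $h\in H$, then $f=0$.
\end{enumerate}

An \textbf{$(H,m)$-boundary} is an equivariant factor $(C,\nu_C)$ of $(Y,\eta)$. By point realization \cite{Mac62}, the algebras $L^\infty(C,\nu_C)$ are exactly the $H$-invariant von Neumann subalgebras of $L^\infty(Y,\eta)$.

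Finally, let $(B_i,\nu_i)$ be the Poisson boundary of $(G_i,\mu_i)$. By \cite[Corollary~3.2]{BS06}, the Poisson boundary of $(G_1\times G_2,\mu_1\times\mu_2)$ is
\begin{equation}\label{eq:product}
(B,\nu_B)=(B_1\times B_2,\nu_1\otimes\nu_2),
\end{equation}
with the coordinatewise action.\footnote{For periodic walks, $\mu_1\times\mu_2$ can fail to be admissible. In that case $(B,\nu_B)$ is understood to be the product \eqref{eq:product}, as in the proof in \cite{AJZ25}, and our argument applies unchanged.}

\subsection{Expectations of invariant elements}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Since $\rho$ is $H$-invariant, the slice map $S=\rho\otimes\id\colon\cA\to L^\infty(Y,\eta)$ is equivariant. Hence $\tau(h^{-1}x)=\eta(h^{-1}S(x))$ for $x\in\cA$ and $h\in H$. Put
\[
p=\E_\cQ(y),\qquad z=y-p,
\]
so that $z$ is orthogonal to $\cQ$.

(i) As $y$ is invariant, $h^{-1}z=z+(p-h^{-1}p)$. As $\cQ$ is invariant, $p-h^{-1}p\in\cQ$. By Pythagoras' theorem,
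\[
\tau\big(h^{-1}(z^*z)\big)=\|h^{-1}z\|_2^2=\|z\|_2^2+\|p-h^{-1}p\|_2^2 .
\]
By (P1) applied to $S(z^*z)$, the left side has $m$-integral $\tau(z^*z)=\|z\|_2^2$. Therefore $h^{-1}p=p$ for $m$-almost every $h$. The stabilizer of $p$ is a closed subgroup, so it contains the support of $m$ and equals $H$.

(ii) By (i), $z$ is invariant. So for $q\in\cQ$ and every $h\in H$,
\[
\eta\big(h^{-1}S(zq)\big)=\tau\big(h^{-1}(zq)\big)=\tau\big(z\cdot(h^{-1}q)\big)=0 .
\]
By (P2), $S(zq)=0$. Hence
\begin{equation}\label{eq:orth}
\tau(fzq)=\eta\big(f\,S(zq)\big)=0\qquad\text{for all } f\in L^\infty(Y,\eta),\ q\in\cQ .
\end{equation}
This says that $\E_\cQ(fz)=0$. Thus $\E_\cQ(fy)=\E_\cQ(fp)=\E_\cQ(f)\,p$.

(iii) Take $\cQ=\cR$. Then \eqref{eq:orth} says that $\tau\big(z(q\otimes f)\big)=0$ for every elementary tensor $q\otimes f\in\cA$. So $z=0$, and $y=p\in\cR$.
\end{proof}

\section{Proof of the Intermediate Factor Theorem}\label{sec:proof}

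The plan is to compute $\E_\cM$ on elementary tensors. Parts (i) and (iii) of Theorem~\ref{thm:key} show that $\E_\cM$ maps each $L^\infty(B_i)$ into itself. Part (ii) shows that it is multiplicative across the two boundaries.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:product}, the ambient algebra is
\[
\cA=\cN\ot L^\infty(B_1)\ot L^\infty(B_2),
\]
with the trace $\tau_\cN\otimes\nu_1\otimes\nu_2$. Put $\cD_i=\cM\cap L^\infty(B_i)$, and let $a\in\cN$ and $f_i\in L^\infty(B_i)$ for $i=1,2$.

The group $G_1$ acts trivially on $B_2$. So it fixes $f_2$, and it preserves the trace of $\cR=\cN\ot L^\infty(B_2)$. Moreover $\cR^{G_1}=L^\infty(B_2)$, because the slices of a $G_1$-invariant element of $\cR$ lie in $\cN^{G_1}=\C$.

Apply Theorem~\ref{thm:key} with this $\cR$ and with $H=G_1$, $Y=B_1$, $\cQ=\cM$, $y=f_2$. By (i) and (iii),
\[
\E_\cM(f_2)\in\cA^{G_1}=\cR^{G_1}=L^\infty(B_2),
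\]
so $\E_\cM(f_2)\in\cD_2$. By symmetry, $\E_\cM(f_1)\in\cD_1$. Since $a\in\cM$, part (ii) now gives
\[
\E_\cM(af_1f_2)=a\,\E_\cM(f_1)\,\E_\cM(f_2)\in\cN\ot\cD_1\ot\cD_2 .
\]
The elements $af_1f_2$ span an ultraweakly dense subspace of $\cA$, and $\E_\cM$ is normal. Therefore
\[
\cM=\E_\cM(\cA)\subset\cN\ot\cD_1\ot\cD_2\subset\cM .
\]
Each $\cD_i$ is $G_i$-invariant, so $\cD_i=L^\infty(C_i,\nu_{C_i})$ for a $(G_i,\mu_i)$-boundary $(C_i,\nu_{C_i})$. Take $(C,\nu_C)=(C_1\times C_2,\nu_{C_1}\otimes\nu_{C_2})$.
\end{proof}

\begin{remark}
The surjectivity of the Poisson transform was never used. The same proof applies to any product of $(G_i,\mu_i)$-spaces $(B_i,\nu_i)$ that satisfy (P1) and (P2), with each $C_i$ an equivariant factor of $B_i$.
\end{remark}

\section{More factors and non-ergodic actions}\label{sec:more}

The product formula for $\E_\cM$ does not depend on ergodicity, so it describes the intermediate algebras of every trace-preserving action. For commutative $\cN$, an Intermediate Factor Theorem without ergodicity of the factors is due to Creutz \cite[Section~6]{Cre17}.

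Let $d\geq2$. For $1\le i\le d$, let $\mu_i$ be an admissible probability measure on a lcsc group $G_i$, with Poisson boundary $(B_i,\nu_i)$. Put $G=\prod_iG_i$, $(B,\nu_B)=\prod_i(B_i,\nu_i)$ and $\widehat G_i=\prod_{j\ne i}G_j$.

\begin{thm}\label{thm:general}
Let $G$ act on a tracial von Neumann algebra $\cN$, preserving the trace, and let $\cZ_i$ be the algebra of $\widehat G_i$-invariant central elements of $\cN$. Then every $G$-invariant von Neumann algebra $\cM$ with $\cN\subset\cM\subset\cN\ot L^\infty(B,\nu_B)$ is generated by $\cN$ and the algebras
\[
\cM\cap\big(\cZ_i\ot L^\infty(B_i)\big),\qquad 1\le i\le d .
\]
In particular, if each $\widehat G_i$ acts ergodically on the center of $\cN$, then $\cM=\cN\ot L^\infty(C_1\times\dots\times C_d)$, where $C_i$ is a $(G_i,\mu_i)$-boundary.
\end{thm}

\begin{proof}
For each $j$, Theorem~\ref{thm:key} applies with $H=G_j$, $Y=B_j$ and $\cR=\cN\ot L^\infty(\prod_{k\neq j}B_k)$. Let $a\in\cN$ and $f_i\in L^\infty(B_i)$. The product $f_{j+1}\cdots f_d$ is $G_j$-invariant, so using (ii) for $j=1,\dots,d-1$ gives
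\[
\E_\cM(af_1\cdots f_d)=a\,\E_\cM(f_1)\cdots\E_\cM(f_d).
\]
As in Section~\ref{sec:proof}, it remains to show that $x=\E_\cM(f_i)$ lies in $\cZ_i\ot L^\infty(B_i)$.

For $j\neq i$, parts (i) and (iii) show that $x$ is $G_j$-invariant and is unchanged by integration over $B_j$. Hence $x$ is a $\widehat G_i$-invariant element of $\cN\ot L^\infty(B_i)$. It also commutes with $\cN$, since
\[
ax=\E_\cM(af_i)=\E_\cM(f_ia)=xa
\]
(this appears in disintegrated form in \cite{AJZ26}). Since $\widehat G_i$ acts trivially on $B_i$, all slices of $x$ lie in $\cZ_i$. Thus $x\in\cZ_i\ot L^\infty(B_i)$.
\end{proof}

\end{document}
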